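\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\cv}{\mathtt{cv}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\title[The number of polytopes with prescribed cone-volumes]{On the Maximal Number of Polytopes with Prescribed Cone-Volume Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(n,m)$ be the largest number of $n$-polytopes with $m$ facets that share a generic cone-volume measure. In the plane we determine this number exactly:
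\[
N(2,m)=\bigl(2^{\lfloor (m-1)/2\rfloor}-1\bigr)\bigl(2^{\lceil (m-1)/2\rceil}-1\bigr)
\qquad\text{for all } m\ge7 .
\]
The upper bound comes from an estimate in terms of the half-plane structure of the outer normals. As a consequence, the planar logarithmic Minkowski problem with smooth positive data can have arbitrarily many solutions. We also determine the order of $\log N(n,m)$ in every fixed dimension and find a transition at $n=4$. The order is $m$ for $n\le3$, and it is $m\log m$ for $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The cone-volume measure of a convex body $K\subset\R^n$ with $0$ in its interior is $dV_K=\frac1n h_K\,dS_K$, where $h_K$ is the support function and $S_K$ the surface area measure. Recovering $K$ from $V_K$ is the logarithmic Minkowski problem of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ13}. Uniqueness among origin-symmetric bodies is governed by the logarithmic Brunn--Minkowski inequality. It was proved for $n=2$ in \cite{BLYZ12}, and a proof for all $n$ is given in the preprint \cite{OpenAI}. Building on the latter, Liu, Sun and Xiong \cite{LSX} show that $V_K$ determines $K$ among bodies with centroid at the origin, up to dilations of direct summands.

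If the position of the origin is not restricted, uniqueness fails \cite{Yag,CLZ}, and the question becomes how many solutions there can be. For polygons this question goes back to Stancu \cite{Sta02,Sta03}. In arbitrary dimension it was taken up by Baumbach, Chen and Henk \cite{BCH}, whose notation we adopt.

Let $\U(n,m)$ be the set of tuples $U=(u_1,\dots,u_m)$ of distinct unit vectors that positively span $\R^n$. For $b\in\R^m_{>0}$ let
\[
P(U,b)=\{x\in\R^n:\langle u_i,x\rangle\le b_i,\ 1\le i\le m\},
\]
and let $F_i(b)$ be the subset of $P(U,b)$ on which $\langle u_i,x\rangle=b_i$. The \emph{cone-volume map} is
\[
f^U_\cv:\R^m_{>0}\to\R^m_{\ge0},\qquad
f^U_\cv(b)_i=\frac{b_i}{n}\vol_{n-1}(F_i(b)).
\]
We write $C_\cv(U)$ for the set of positive vectors in its image and $S(U,\gamma)$ for its fiber over $\gamma$. The tuple $U$ is \emph{irreducible} if it is not contained in the union of two complementary proper subspaces. It is \emph{in general position} if any $n$ of its vectors are linearly independent. In that case $U$ is irreducible, and $C_\cv(U)=\R^m_{>0}$ by a theorem of Zhu \cite{Zhu}.

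For irreducible $U$, a null set $B(U)\subset\R^m$ of exceptional values is defined in \cite{BCH}; we recall it in Section~\ref{sec:prelim}.

\begin{oldtheorem}[{\cite[Theorems 1.5 and 1.6]{BCH}}]\label{old:A}
If $U\in\U(n,m)$ is irreducible and $\gamma\in C_\cv(U)\setminus B(U)$, then
$|S(U,\gamma)|<(2mn)^m m^{2mn}$.
If $U$ is in general position, then $|S(U,\gamma)|$ is odd.
\end{oldtheorem}

For $m>n\ge2$ we may therefore define
\[
N(n,m)=\max\bigl\{|S(U,\gamma)|: U\in\U(n,m)\text{ irreducible},\ \gamma\in C_\cv(U)\setminus B(U)\bigr\}.
\]
Simplices give $N(n,n+1)=1$. The only other value known to us comes from the analysis of quadrilaterals by Liu, Lu, Sun and Xiong.

\begin{oldtheorem}[{\cite{LLSX}, see \cite[Appendix A]{BCH}}]\label{old:B}
$N(2,4)=3$.
\end{oldtheorem}

For $m\ge5$ the results of \cite{BCH} give $3\le N(2,m)\le 2\cdot3^{m-1}$. They leave open even whether $N(2,m)$ is unbounded. Our first main result is an exact formula. Put
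\[
\mu_m=\bigl(2^{\lfloor (m-1)/2\rfloor}-1\bigr)\bigl(2^{\lceil (m-1)/2\rceil}-1\bigr).
\]

\begin{theorem}\label{thm:plane}
If $m\ge3$ and $m\notin\{5,6\}$, then $N(2,m)=\mu_m$. If $m\in\{5,6\}$, then $N(2,m)\in\{\mu_m,\mu_m+2\}$.
\end{theorem}

Thus $N(2,7)=49$, $N(2,8)=105$, and $N(2,m)\sim2^{m-1}$.

Behind Theorem~\ref{thm:plane} is a bound for each individual $U$. We call $J\subset[m]=\{1,\dots,m\}$ \emph{one-sided} if the vectors $u_j$, $j\in J$, lie in an open half-plane bounded by a line through $0$. The empty set is one-sided. Let
\[
\nu(U)=\bigl|\{J\subset[m]: J\text{ is one-sided and }[m]\setminus J\text{ is not}\}\bigr|.
\]

\begin{theorem}\label{thm:nu}
Let $U\in\U(2,m)$ be in general position. Then
\[
|S(U,\gamma)|\le\nu(U)\qquad\text{for all }\gamma\in C_\cv(U)\setminus B(U).
\]
If there is a one-sided set of cardinality $m-1$, then equality holds for some such $\gamma$.
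\end{theorem}

The bound depends strongly on $U$. For the normals of a regular $m$-gon with $m$ odd, it is less than $m\,2^{(m-1)/2}$.

Yagisita \cite{Yag} found a smooth anisotropy for which the planar curvature flow has two self-similar shrinking curves. Equivalently, two smooth convex bodies can have the same cone-volume measure; see also \cite[Corollary 1.4]{BCH}. Our construction shows that there is no universal bound on the number of such bodies.

\begin{corollary}\label{cor:smooth}
For every $N$ there is a positive $f\in C^\infty(\sph^1)$ such that $h(h''+h)=f$ has at least $N$ positive smooth solutions.
\end{corollary}

Our second main result gives the order of growth in all remaining dimensions.

\begin{theorem}\label{thm:high}
\leavevmode
\begin{enumerate}
\item For all $m\ge4$,
\[
2^{m-4}\le N(3,m)\le(3\cdot10^{13})^m.
\]
\item For fixed $n\ge4$ and $m\to\infty$,
\[
m^{(1/4-o(1))m}\le N(n,m)\le m^{(2n+1+o(1))m}.
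\]
\end{enumerate}
\end{theorem}

The upper bound in (2) is Theorem~\ref{old:A}. Its superexponential size stems from counting the possible combinatorial types of $P(U,b)$. By B\'ezout's theorem, a single type carries at most $n^m$ of the solutions. So for $n\ge4$, one cone-volume measure can be shared by polytopes with superexponentially many different normal fans, whereas in $\R^3$ this is impossible.

In the plane the problem is a system of $m$ quadratic equations. We bound the number of positive solutions by showing that many of the $2^m$ complex solutions must be purely imaginary. This adapts a known observation: for a positive definite matrix $A$, the system $x_i(Ax)_i=1$ has a solution in every orthant (see, e.g., \cite{LLR}). Our matrix is indefinite, and the half-plane structure of $U$ tells us in which orthants a solution is forced. The lower bounds use parameters of widely separated sizes, in the spirit of Viro's method for real roots (cf.\ \cite{Stu}). One of the two steps in the planar construction is the insertion of a normal at a vertex from \cite[Theorem 3.10]{BCH}.

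We do not determine $N(2,5)$, $N(2,6)$, or the constants in the exponents for $n\ge3$. Nor do we treat the fibers over $B(U)$.

Section~\ref{sec:prelim} recalls the facts we need from \cite{BCH} and proves a stability lemma. Theorems~\ref{thm:plane} and \ref{thm:nu} and Corollary~\ref{cor:smooth} are proved in Section~\ref{sec:plane}, and Theorem~\ref{thm:high} in Section~\ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

For background on polytopes and mixed volumes we refer to \cite{Sch}. The orthant $\R^m_{\geq0}$ is subdivided into finitely many polyhedral \emph{type-cones}. On the interior of each of them the normal fan of $P(U,b)$ is constant, and $f_\cv^U$ is given by polynomials of degree at most $n$ that depend only on this fan \cite[Lemma 2.2]{BCH}.

We call $b$ \emph{regular} if it lies in the interior of a type-cone and $\det Df^U_\cv(b)\ne0$. Then $P(U,b)$ is a simple polytope with $m$ facets. For irreducible $U$, the set $B(U)$ is the image of the non-regular points. We use the following facts.

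\begin{enumerate}
\item[(F1)] If $U$ is reducible, then $C_\cv(U)$ lies in a hyperplane \cite[Proposition 2.1]{BCH}.
\item[(F2)] If $U$ is irreducible, then $B(U)$ has measure zero \cite[Proposition 3.7]{BCH}.
\item[(F3)] If $U\in\U(2,m)$ is irreducible, then the regular points are dense in the set of $b$ for which $P(U,b)$ has $m$ edges \cite[Propositions 3.6 and 3.7]{BCH}.
\end{enumerate}

By the weak continuity of surface area measures, $f^U_\cv(b)$ is jointly continuous in $(U,b)$. The next lemma lets us count solutions in a degenerate limit.

\begin{lemma}\label{lem:stab}
Let $\Omega\subset\R^m$ be open and let $F:\Omega\to\R^m$ be continuous. Suppose that $F$ takes the same value at $N$ distinct points and is injective near each of them. For small $\eps>0$ let $U_\eps\in\U(n,m)$, let $\beta_\eps:\Omega\to\R^m_{>0}$ be continuous and injective, and let $\Lambda_\eps\in \mathrm{GL}(m)$. Assume that
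\[
\Lambda_\eps\circ f_\cv^{U_\eps}\circ\beta_\eps\longrightarrow F
\qquad\text{locally uniformly as }\eps\to0 .
\]
Then, for small $\eps$, the tuple $U_\eps$ is irreducible and $|S(U_\eps,\gamma)|\ge N$ for some $\gamma\in C_\cv(U_\eps)\setminus B(U_\eps)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the common value. Surround the $N$ points by disjoint closed balls on which $F$ is injective. On each ball the Brouwer degree of $F$ at $\eta$ is $\pm1$, and it is unchanged under small uniform perturbations of $F$ and $\eta$ (see \cite{Dei}). So for small $\eps$ there is a nonempty open set $O\subset\R^m$ whose points have at least $N$ preimages under $f_\cv^{U_\eps}$. Being an open subset of $\R^m$ contained in $\R^m_{\ge0}$, the set $O$ consists of positive vectors. Hence $O\subset C_\cv(U_\eps)$, and the claim follows from (F1) and (F2).
\end{proof}

Taking $F=f_\cv^U$ and $U_\eps\to U$, we see that
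\begin{equation}\label{eq:generic}
N(n,m)\text{ is attained by a tuple from any given dense subset of }\U(n,m).
\end{equation}
In particular, it is attained in general position.

\section{Planar case}\label{sec:plane}

Throughout this section $U\in\U(2,m)$ is in general position and ordered counterclockwise, with indices taken modulo $m$. A subset of $[m]$ is then either one-sided or \emph{spanning}, meaning that its normals positively span $\R^2$.

Let $\theta_i\in(0,\pi)$ be the angle from $u_i$ to $u_{i+1}$. Let $M=M(U)$ be the symmetric matrix with
\[
M_{i,i+1}=\csc\theta_i>0,\qquad M_{ii}=-\cot\theta_{i-1}-\cot\theta_i,
\]
and with $M_{ij}=0$ for distinct non-adjacent $i,j$. For $b\in\R^m$, the number $(Mb)_i$ is the signed length of the segment cut from the line $\langle u_i,x\rangle=b_i$ by its two neighbours. In particular,
\begin{equation}\label{eq:kernel}
MU^\top x=0\qquad\text{for all }x\in\R^2 .
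\end{equation}
If $Mb>0$, these segments form a closed polygonal line whose direction turns monotonically through $2\pi$. They are then the edges of $P(U,b)$. Hence, for $\gamma\in\R^m_{>0}$, the set $S(U,\gamma)$ consists of the positive solutions of
\begin{equation}\label{eq:system}
b_i(Mb)_i=2\gamma_i,\qquad 1\le i\le m.
\end{equation}

Fix $b$ with $Mb>0$ and let $c\in\R^m$. Minkowski's inequality for the mixed area of $P(U,b)$ and $P(U,b+tc)$, with $t$ small, gives $\langle b,Mc\rangle^2\ge\langle b,Mb\rangle\langle c,Mc\rangle$. Thus $M$ has exactly one positive eigenvalue. By the Perron--Frobenius theorem, a corresponding eigenvector $e$ has positive entries.

\subsection{The upper bound}

\begin{lemma}\label{lem:sign}
Let $I\subset[m]$ and $I^c=[m]\setminus I$.
\begin{enumerate}
\item If $I^c$ is one-sided, there is $c\ge0$ supported in $I$ with $\langle c,Mc\rangle>0$.
\item If $I^c$ is spanning, then $\langle c,Mc\rangle\le0$ for all $c$ supported in $I$.
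\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $x\in\R^2$ such that $k=U^\top x$ has no zero entry and is negative on $I^c$. Write $k=k^+-k^-$ for the decomposition into positive and negative parts. Then $k^+$ is supported in $I$. Since $k$ has two adjacent entries of opposite sign, \eqref{eq:kernel} gives $\langle k^+,Mk^+\rangle=\langle k^+,Mk^-\rangle>0$.

(2) Let $P=\{x:\langle u_j,x\rangle\le1,\ j\in I^c\}$ and $k_i=h_P(u_i)>0$. For $i\in I$, the vectors $u_{i-1},u_i,u_{i+1}$ lie in the normal cone of one vertex of $P$. So $(Mk)_i=0$ by \eqref{eq:kernel}, and therefore $\sum_{j\in I}M_{ij}k_j\le0$. For $c$ supported in $I$ we get
\[
\langle c,Mc\rangle=\sum_{i\in I}\frac{c_i^2}{k_i}\sum_{j\in I}M_{ij}k_j
-\sum_{\substack{i,j\in I\\ i<j}}M_{ij}k_ik_j\Bigl(\frac{c_i}{k_i}-\frac{c_j}{k_j}\Bigr)^2\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:nu}]
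Let $N=|S(U,\gamma)|$. Since $\gamma\notin B(U)$, the Jacobian of \eqref{eq:system} is invertible at each of these $N$ solutions. Let $M'=M-\eps\,\mathrm{Id}$, where $\eps>0$ is so small that all principal minors of $M'$ are nonzero and the system
\begin{equation}\label{eq:pert}
b_i(M'b)_i=2\gamma_i,\qquad 1\le i\le m,
\end{equation}
still has at least $N$ positive solutions. We may also assume that Lemma~\ref{lem:sign}(1) holds for $M'$.

Suppose that $b\in\mathbb C^m$ satisfies $b_i(M'b)_i=0$ for all $i$. The principal submatrix of $M'$ indexed by the support of $b$ then annihilates the nonzero part of $b$, so $b=0$. By homogeneity there is $\kappa>0$ with
\begin{equation}\label{eq:proper}
\max_i|b_i(M'b)_i|\ge\kappa\|b\|^2\qquad\text{for all }b\in\mathbb C^m .
\end{equation}
The complex solution set of \eqref{eq:pert} is thus a compact affine variety, and hence finite. By B\'ezout's theorem it has at most $2^m$ points. The positive solutions and their negatives account for at least $2N$ of them.

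Call $I\subset[m]$ \emph{balanced} if $I$ and $I^c$ are both spanning or both one-sided. There are exactly $2^m-2\nu(U)$ balanced sets. We claim that for each balanced $I$ there is $c\in\R^m$, positive on $I$ and negative on $I^c$, with
\begin{equation}\label{eq:neg}
c_i(M'c)_i=-2\gamma_i,\qquad 1\le i\le m.
\end{equation}
The vectors $\sqrt{-1}\,c$ are then distinct non-real solutions of \eqref{eq:pert}. This gives $2N+2^m-2\nu(U)\le2^m$, as required.

To prove the claim, for $x\in\R^m$ put $c_i(x)=\exp(x_i)$ if $i\in I$ and $c_i(x)=-\exp(x_i)$ otherwise. Let
\[
\varphi(x)=-\tfrac12\langle c(x),M'c(x)\rangle-2\langle\gamma,x\rangle .
\]
Since $\partial_i\varphi=-c_i(M'c)_i-2\gamma_i$, any critical point of $\varphi$ solves \eqref{eq:neg}. At points $x$ with $\langle c(x),Mc(x)\rangle\le0$ we have
\begin{equation}\label{eq:coercive}
\varphi(x)\ge\sum_{i=1}^m\Bigl(\frac\eps2\exp(2x_i)-2\gamma_ix_i\Bigr).
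\end{equation}
The right-hand side tends to $+\infty$ as $\|x\|\to\infty$.

Suppose first that $I$ and $I^c$ are spanning. In $\langle c(x),Mc(x)\rangle$ the two diagonal blocks are nonpositive by Lemma~\ref{lem:sign}(2). The mixed terms are nonpositive because $M_{ij}\ge0$ for $i\ne j$. So \eqref{eq:coercive} holds everywhere, and $\varphi$ has a minimum.

Suppose now that $I$ and $I^c$ are one-sided. As $M$ is negative semidefinite on $e^\perp$, the function $\varphi$ is bounded below on $H=\{x:\langle e,c(x)\rangle=0\}$. By Lemma~\ref{lem:sign}(1), the closure of the orthant $c(\R^m)$ contains vectors $c^+\ge0$ and $c^-\le0$ with $\langle c^\pm,M'c^\pm\rangle>0$. They satisfy $\langle e,c^+\rangle>0>\langle e,c^-\rangle$. Move them slightly into the open orthant and multiply them by a large factor. This yields points $x^\pm$ with $\varphi(x^\pm)<\inf_H\varphi$ such that every path from $x^+$ to $x^-$ meets $H$.

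Moreover, $\varphi$ satisfies the Palais--Smale condition. Indeed, if $\nabla\varphi\to0$ along a sequence, then $c$ stays bounded by \eqref{eq:proper}. Since $c_i(M'c)_i\to-2\gamma_i\ne0$, each $|c_i|$ also stays away from $0$. The mountain pass theorem \cite{AR} now provides a critical point.
\end{proof}

\subsection{The lower bound}

We switch on the cone-volumes one at a time, each much smaller than the previous ones. A new cone is small either because its edge is short or because its edge passes close to the origin.

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:nu}]
We may assume that $\{2,\dots,m\}$ is one-sided. Then every spanning set contains $1$ and has a one-sided complement. Hence
\begin{equation}\label{eq:calJ}
\mathcal J=\{J\subset\{2,\dots,m\}:\{1\}\cup J\text{ is spanning}\}
\quad\text{satisfies}\quad|\mathcal J|=\nu(U).
\end{equation}
For $J\in\mathcal J$ and $1\le s\le m$ let $M^{s,J}$ be the matrix associated with the subtuple indexed by $[s]\cup J$. Consider the following system in the unknowns $b_1,\dots,b_s$:
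\begin{equation}\label{eq:sJ}
b_i(M^{s,J}b)_i=2\gamma_i\quad(1\le i\le s),\qquad\text{where } b_j=0\text{ for }j\in J\setminus[s].
\end{equation}
A solution is \emph{nondegenerate} if the Jacobian is invertible there. By induction on $s$ we find $\gamma_1,\dots,\gamma_s>0$, independent of $J$, and nondegenerate positive solutions $b^{s,J}\in\R^s$ of \eqref{eq:sJ}, such that
\begin{equation}\label{eq:distinct}
b^{s,J}\ne b^{s,J'}\quad\text{whenever}\quad J\cap[s]\ne J'\cap[s].
\end{equation}

For $s=1$ the system is $M^{1,J}_{11}b_1^2=2\gamma_1$. Here $M^{1,J}_{11}>0$ by Lemma~\ref{lem:sign}(1), because $J$ is one-sided. So we may take $\gamma_1=1$.

For the step from $s$ to $s+1$, we first extend each $b^{s,J}$ to a nondegenerate solution with $\gamma_{s+1}=0$.

\emph{Case 1: $s+1\in J$.} Then $M^{s+1,J}=M^{s,J}$, and we put $b_{s+1}=0$. The number $\ell=(M^{s,J}b)_{s+1}$ is at least $M^{s,J}_{s,s+1}b_s>0$. The last row of the new Jacobian is $(0,\dots,0,\ell)$, and its upper left block is the old Jacobian. So it is invertible.

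\emph{Case 2: $s+1\notin J$.} Let $r$ be the cyclic successor of $s$ in $[s]\cup J$. As this set is spanning, $u_{s+1}=\alpha u_s+\beta u_r$ with $\alpha,\beta>0$. The linear form $\ell(b)=(M^{s+1,J}b)_{s+1}$ is a nonzero multiple of $b_{s+1}-\alpha b_s-\beta b_r$. When it vanishes, the lines with indices $s$, $s+1$ and $r$ are concurrent, and hence $(M^{s+1,J}b)_i=(M^{s,J}b)_i$ for $i\le s$. So we obtain a solution by putting $b_{s+1}=\alpha b_s+\beta b_r>0$. A vector in the kernel of the new Jacobian is annihilated by $\ell$. Its first $s$ entries therefore lie in the kernel of the old Jacobian, and the vector is zero.

The extended solutions satisfy \eqref{eq:distinct} with $s+1$ in place of $s$, since $b_{s+1}=0$ in Case 1 and $b_{s+1}>0$ in Case 2. Now choose $\gamma_{s+1}>0$ small enough for all $J\in\mathcal J$ and apply the implicit function theorem. Nondegeneracy and \eqref{eq:distinct} persist. All coordinates of the new solutions are positive; in Case 1 this follows from $\ell>0$.

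For $s=m$ the system \eqref{eq:sJ} is \eqref{eq:system}. We have thus found $\nu(U)$ regular points in one fiber of $f^U_\cv$. Lemma~\ref{lem:stab}, with $U_\eps=U$, completes the proof.
\end{proof}

\subsection{The extremal normals}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By \eqref{eq:generic} and Theorem~\ref{thm:nu}, it remains to estimate $\nu(U)$. Let $D\ge1$ be the least number of normals in an open half-plane bounded by a line through $0$. By general position, this minimum is attained by a half-plane whose boundary contains no normal.

\emph{Case $D=1$.} We may assume that $\{2,\dots,m\}$ is one-sided. Suppose that $a$ of these normals lie on one side of the line $\R u_1$ and $a'$ on the other, so $a+a'=m-1$. A set $J$ belongs to the family \eqref{eq:calJ} if and only if it meets both groups. Hence
\[
\nu(U)=(2^a-1)(2^{a'}-1)\le\mu_m,
\]
with equality when $|a-a'|\le1$. By the equality statement in Theorem~\ref{thm:nu}, we get $N(2,m)\ge\mu_m$.

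\emph{Case $D=2$.} Then $m\ge5$. Let $u_1,u_2$ be the normals in a minimizing half-plane. The vectors $-u_1,-u_2$ divide the other normals into groups $A,B,C$, the cyclic order being $u_1,u_2,A,-u_1,B,-u_2,C$. Since $D=2$, the groups $A$ and $C$ are nonempty. A set $R\subset A\cup B\cup C$ is one-sided, and
\begin{align*}
R\cup\{1\}\text{ is spanning}&\iff R\text{ meets }A\text{ and }B\cup C,\\
R\cup\{2\}\text{ is spanning}&\iff R\text{ meets }A\cup B\text{ and }C,\\
R\cup\{1,2\}\text{ is spanning}&\iff R\text{ meets }A\cup B\text{ and }B\cup C.
\end{align*}
Put $\alpha=2^{|A|}$, $\beta=2^{|B|}$, $\delta=2^{|C|}$, so that $\alpha\beta\delta=2^{m-2}$. We count the one-sided sets $J$ with spanning complement.

None of them contains both $1$ and $2$, and exactly $\alpha\beta\delta-\alpha-\delta+1$ contain neither. If $J\cap\{1,2\}=\{2\}$, then $J\setminus\{2\}$ is either a subset of $A\cup B$ that does not contain all of $A$, or a nonempty subset of $C$. This gives at most $(\alpha-1)\beta+\delta-1$ sets. Symmetrically, at most $(\delta-1)\beta+\alpha-1$ sets have $J\cap\{1,2\}=\{1\}$. Using $(\alpha-2)(\delta-2)\ge0$, we obtain
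\begin{equation}\label{eq:D2}
\nu(U)\le\alpha\beta\delta+(\alpha+\delta-2)\beta-1\le3\cdot2^{m-3}-1 .
\end{equation}

\emph{Case $D\ge3$.} Then $m\ge7$. Let $d_i\ge3$ be the number of normals on the open half-circle preceding $u_i$. Sorting the nonempty one-sided sets by their first element, we see that there are $1+\sum_i2^{m-1-d_i}$ one-sided sets.

Of any two normals, exactly one lies on the half-circle preceding the other. So any $r$ of the numbers $d_i$ have sum at least $\max\{3r,\binom r2\}$. These lower bounds are the partial sums of the sequence
\[
3,3,3,3,3,3,3,7,8,\dots,m-1 .
\]
Since $t\mapsto2^{-t}$ is convex and decreasing, the majorization inequality gives $\sum_i2^{-d_i}\le\frac{57}{64}-2^{1-m}$. Hence there are at most $57\cdot2^{m-7}$ one-sided sets. Among them are the $2m$ sets cut out by half-planes, whose complements are one-sided as well. Thus
\begin{equation}\label{eq:D3}
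\nu(U)\le57\cdot2^{m-7}-2m .
\end{equation}

Finally, write $\mu_m=2^{m-1}-\sigma_m+1$, where $\sigma_m=2^{\lfloor(m-1)/2\rfloor}+2^{\lceil(m-1)/2\rceil}$. The bounds \eqref{eq:D2} and \eqref{eq:D3} are at most $\mu_m$ provided that
\[
\sigma_m\le\min\{2^{m-3}+2,\ 7\cdot2^{m-7}+2m+1\}.
\]
This holds for $m=7,8,9$, where $\sigma_m=16,24,32$. For $m\ge10$ it follows from $\sigma_m\le3\cdot2^{m/2-1}\le7\cdot2^{m-7}$. For $m\le4$ only $D=1$ occurs. For $m=5,6$ the bound \eqref{eq:D2} equals $\mu_m+2$, and $N(2,m)$ is odd by \eqref{eq:generic} and Theorem~\ref{old:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Choose $U$ in general position and $\gamma\notin B(U)$ with $|S(U,\gamma)|\ge N$. Write $u(\phi)=(\cos\phi,\sin\phi)$ and $u_i=u(\phi_i)$. After a rotation, $0<\phi_1<\dots<\phi_m<2\pi$. Define
\[
R_i(p)=p+\frac{2\gamma_i}{\langle p,u_i\rangle}u'(\phi_i),\qquad R=R_m\circ\dots\circ R_1 .
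\]
For $b\in S(U,\gamma)$, the map $R_i$ sends the initial point of the $i$th edge of $P(U,b)$ to its endpoint. So the vertex $p_b$ between the edges $m$ and $1$ is a fixed point of $R$, and it determines $b$.

Suppose that $DR(p_b)\xi=\xi$. Transporting $\xi$ by the maps $DR_i$ gives an infinitesimal deformation of the polygon that preserves all normals and cone-volumes. Since $b$ is regular, $\xi=0$. Thus $R-\mathrm{id}$ has local degree $\pm1$ at each $p_b$.

Let $f_\eps=\eps+\sum_i2\gamma_i\chi_\eps(\,\cdot-\phi_i)$, where $\chi_\eps\ge0$ is a smooth bump on $\sph^1$ of mass one supported in $[-\eps,\eps]$. Consider
\begin{equation}\label{eq:ode}
p'(\phi)=\frac{f_\eps(\phi)}{\langle p(\phi),u(\phi)\rangle}\,u'(\phi).
\end{equation}
On $[\phi_i-\eps,\phi_i+\eps]$ we use $\int f_\eps$ as a new time variable. Then \eqref{eq:ode} becomes an $O(\eps)$ perturbation of $p'=u'(\phi_i)/\langle p,u_i\rangle$, whose time-$2\gamma_i$ map is $R_i$. On the remaining intervals, a solution starting near $p_b$ moves by $O(\eps)$, because the denominator stays close to the positive support function of $P(U,b)$.

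Hence the time-$2\pi$ map of \eqref{eq:ode} converges to $R$ uniformly near each $p_b$. For small $\eps$ it therefore has a fixed point near each $p_b$. For the corresponding periodic solutions, $h=\langle p,u\rangle$ is positive and satisfies $h'=\langle p,u'\rangle$ and $h(h''+h)=f_\eps$. These functions are distinct, since $p=hu+h'u'$.
\end{proof}

\section{Higher dimensions}\label{sec:high}

Both lower bounds in Theorem~\ref{thm:high} are obtained by placing the origin very close to a facet and replacing this facet by many almost parallel ones. Cone-volumes depend only on the polytope, so we do not normalize the defining inequalities.

For $d\ge2$ we write the points of $\R^d$ as $(x,y,\xi)$ with $\xi\in\R^{d-2}$. For $c\in\R^d_{>0}$ put $|c|=c_1+\dots+c_d$ and
\[
Q(c)=\Bigl\{x\le c_1,\quad -\xi_j\le c_{j+1}\ (1\le j\le d-2),\quad y-x+\textstyle\sum_j\xi_j\le c_d\Bigr\}.
\]
The simplex $T(c)=Q(c)\cap\{y\ge0\}$ has volume $|c|^d/d!$. Its facets other than $\{y=0\}$ have cone-volumes $c_j|c|^{d-1}/d!$. The section of the facet $\{y=0\}$ at a given $x$ has $(d-2)$-volume
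\[
\varrho_c(x)=\frac{(|c|-c_1+x)^{d-2}}{(d-2)!}\quad\text{for }c_1-|c|\le x\le c_1,
\]
and we put $\varrho_c=0$ elsewhere.

Suppose that a facet $F$ of an $n$-polytope lies in a hyperplane $y=g$, where $g$ is an affine function of the other coordinates with $g(0)<0$. If $\pi$ denotes the projection along the $y$-axis, then the cone-volume of $F$ is
\begin{equation}\label{eq:graph}
\tfrac1n\,|g(0)|\,\vol_{n-1}(\pi F).
\end{equation}
The limits below are computed along arbitrary convergent sequences of parameters with $\eps\to0$, so they are locally uniform.

\subsection{Dimension three}

\begin{proposition}\label{prop:exp}
$N(n,m)\ge2^{m-n-1}$ for all $m>n\ge2$.
\end{proposition}

\begin{proof}
Let $d=n$ and $k=m-n-1$, where we may assume $k\geq1$. The parameters are $c\in\R^n_{>0}$, $b_0>0$, and $z_1,\dots,z_k$ with $z_0:=c_1>z_1>\dots>z_k>0$. Intersect $Q(c)$ with the half-spaces
\[
y\ge\eps^i(x-z_i)\quad(1\le i\le k),\qquad y\ge-\eps^{k+1}b_0 .
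\]
As $\eps\to0$, this polytope converges to $T(c)$. For $z_i<x<z_{i-1}$ the $i$th lower bound on $y$ is eventually the largest one. For $x<z_k$ the last one is. Using \eqref{eq:graph} and dominated convergence, and multiplying by constants and powers of $\eps$, we find that the cone-volumes converge to
\[
c_j|c|^{n-1}\ \ (1\le j\le n),\qquad
z_i\int_{z_i}^{z_{i-1}}\varrho_c\ \ (1\le i\le k),\qquad
b_0\int_{-\infty}^{z_k}\varrho_c .
\]
This defines a smooth map $F$, block triangular in the variables $c,z_1,\dots,z_k,b_0$. Its first block is a diffeomorphism.

Fix $c$. Given $z_{i-1}$, the function $z\mapsto z\int_z^{z_{i-1}}\varrho_c$ is positive on $(0,z_{i-1})$ and has simple zeros at both ends. So it takes every small value $\eta_i>0$ at two points where its derivative is nonzero. Choose $\eta_1,\dots,\eta_k$ successively, each small enough for the finitely many values of $z_{i-1}$ already obtained. Finally, determine $b_0$ by requiring the last component of $F$ to be $1$. We get $2^k$ points with the same image at which $DF$ is invertible, and Lemma~\ref{lem:stab} applies.
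\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(1)]
The lower bound is Proposition~\ref{prop:exp}. For the upper bound we may take $U$ generic, by \eqref{eq:generic}. Join each pair of normals by the shorter great circular arc. By stereographic projection, this gives a drawing of the complete graph on $m$ vertices in the plane.

The normal fan of a polytope with facet normals $U$ is determined by its two-dimensional cones, and these form a crossing-free subgraph of the drawing. By the theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}, every planar drawing of a graph on $m$ vertices has at most $10^{13m}$ crossing-free subgraphs.

Let $\gamma\in C_\cv(U)\setminus B(U)$. The elements of $S(U,\gamma)$ with a given normal fan are nondegenerate solutions of one system of $m$ cubic equations. By B\'ezout's theorem there are at most $3^m$ of them.
\end{proof}

\subsection{Dimensions four and higher}

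In dimension $n\ge4$ there is room for a polygonal factor $\Pi$. We use it to build a block of four facets whose number of admissible positions is proportional to the number of edges of $\Pi$. Arbitrarily many independent blocks can share the same polygon.

Let $\Pi=P(V,a)$ be a polygon in the $(t,z)$-plane, and let $w_a(t)$ be the length of its section at $t$. Put $W_a(\tau)=\int_0^\tau w_a(t)\,dt$. For $0<p<q$ define
\[
G_a(p,q)=\Bigl(p\,W_a(q-p),\ q\,\bigl(W_a(\infty)-W_a(q-p)\bigr)\Bigr).
\]
Wherever $0<W_a(q-p)<W_a(\infty)$, this map is $C^1$ in $(p,q)$, and its Jacobian is jointly continuous in $(a,p,q)$.

\begin{lemma}\label{lem:polygon}
Let $r\ge9$. There are $V\in\U(2,r)$, a regular point $a^0$ of $f^V_\cv$, and $\eta\in\R^2_{>0}$ with the following properties. The integral of $t$ over $P(V,a^0)$ is positive, and $G_{a^0}(p,q)=\eta$ has at least $\lfloor(r-7)/2\rfloor$ solutions at which $DG_{a^0}$ is invertible.
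\end{lemma}

\begin{proof}
Via $\tau=q-p$, the solutions of $G_a=\eta$ correspond to the zeros of
\begin{equation}\label{eq:tau}
\frac{\eta_2}{W_a(\infty)-W_a(\tau)}-\frac{\eta_1}{W_a(\tau)}-\tau
\end{equation}
in the range $0<W_a(\tau)<W_a(\infty)$. We first find a smooth concave profile for which \eqref{eq:tau} vanishes on an interval, and then let a polygon oscillate around it.

Take $\eta=(0.3^3,\,0.7^3)$ and $\psi(\omega)=\eta_2/(1-\omega)-\eta_1/\omega$. This function is increasing on $(0,1)$. At $\omega=0.3$ we have
\[
\psi=0.4,\qquad\psi'=1,\qquad\psi''=0,\qquad\psi'''>0.
\]
Let $W_*=\psi^{-1}$ and $w_*=W_*'$. At $t=0.4$ we get $w_*=1$, $w_*'=0$ and $w_*''<0$. Put $\ell=\lfloor(r-3)/2\rfloor$, and choose points $t_0<\dots<t_\ell$ in a small neighbourhood of $0.4$ on which $w_*$ is strictly concave.

We define a continuous piecewise linear function $w$ with $w(t_i)=w_*(t_i)$. On $[t_{i-1},t_i]$ it has two pieces. Its break point lies strictly above the chord of $w_*$, and vertically below the intersection of the tangents at $t_{i-1}$ and $t_i$. As the height of the break point varies, $\int_{t_{i-1}}^{t_i}w$ runs through an open interval containing $\int_{t_{i-1}}^{t_i}w_*$. So for some small $\delta>0$ we can arrange that
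\[
\int_{t_0}^{t_i}(w-w_*)=(-1)^i\delta\quad(1\le i<\ell),\qquad\int_{t_0}^{t_\ell}(w-w_*)=0 .
\]

To the left of $t_0$, continue $w$ linearly down to zero so that $\int_0^{t_0}w=W_*(t_0)$. The slope of this piece is close to $5/4$, and $w(0)$ is close to $1/2$. To the right of $t_\ell$, continue $w$ linearly down to zero so that $\int_0^\infty w=1$. The slope of this piece is close to $-5/7$. The slopes of all pieces are strictly decreasing, so
\[
\Pi=\{(t,z): t\in\operatorname{supp}w,\ 0\le z+\tfrac14\le w(t)\}
\]
is a polygon with $2\ell+3$ edges and with $0$ in its interior. It is close to a triangle whose vertices have $t=-0.4,\ 0.4,\ 1.8$. Hence $\int_\Pi t>0$.

For this polygon, \eqref{eq:tau} equals $\psi(W_a(\tau))-\psi(W_*(\tau))$. Its values at $t_1,\dots,t_{\ell-1}$ therefore have strictly alternating signs. This property and the inequality $\int_\Pi t>0$ survive small changes of $\Pi$ and $\eta$.

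If $r=2\ell+4$, we cut off a vertex by a short edge. A planar tuple with more than four normals is irreducible, so by (F3) we can then move the support vector to a regular point $a^0$. Finally, by Sard's theorem we move $\eta$ to a regular value of $G_{a^0}$. There remain at least $\ell-2=\lfloor(r-7)/2\rfloor$ solutions.
\end{proof}

\begin{proposition}\label{prop:super}
For $n\ge4$, $r\ge9$ and $k\ge1$,
\[
N(n,\,n-1+r+4k)\ge\lfloor(r-7)/2\rfloor^k .
\]
\end{proposition}

\begin{proof}
Let $d=n-2$ and use the coordinates $(x,y,\xi,t,z)$ on $\R^n=\R^d\times\R^2$. Take $V$, $a^0$ and $\eta$ from Lemma~\ref{lem:polygon}.

\emph{The polytopes.} The parameters are $c\in\R^d_{>0}$, a vector $a\in\R^r$ near $a^0$, a number $b_0>0$, and positive numbers $v_j,s_j,p_j,q_j$ with $p_j<q_j$ for $1\le j\le k$. There are $m=n-1+r+4k$ of them. Write $\Pi=P(V,a)$ and define
\[
Z_{3j-2}(t)=\eps v_j+t,\qquad Z_{3j-1}(t)=s_j,\qquad Z_{3j}(t)=\min\{p_j+t,\,q_j\},
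\]
\[
g_i(x,t)=\eps^i\bigl(x-\eps^iZ_i(t)\bigr)\quad(1\le i\le3k),\qquad g_\infty=-\eps^{6k+1}b_0 .
\]
Let $P_\eps$ be the part of $Q(c)\times\Pi$ on which $y\ge\max\{g_1,\dots,g_{3k},g_\infty\}$. The condition $y\ge g_{3j}$ consists of two linear inequalities, so $P_\eps$ is defined by $m$ inequalities. Their normals are distinct and depend only on $\eps$. Their right-hand sides are positive multiples of the $m$ parameters, and we label each facet by its parameter.

\emph{The limits of the cone-volumes.} As $\eps\to0$, we have $P_\eps\to T(c)\times\Pi$, and the normals of the facets $v_j,s_j,p_j,q_j$ tend to that of the facet $b_0$. By weak continuity of the surface area measure, the cone-volumes of the facets $c_j$ and $a_l$ converge, up to constant factors, to
\begin{equation}\label{eq:base}
c_j|c|^{d-1}\vol_2(\Pi)\quad(1\le j\le d)\qquad\text{and}\qquad|c|^d f^V_\cv(a)_l\quad(1\le l\le r).
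\end{equation}

For the other facets, fix $t\ne0$ and let $I_i(t)$ be the interval of those $x$ at which $g_i$ attains the maximum. For $i<3k$, the functions $g_i$ and $g_{i+1}$ cross at
\[
x_i=\frac{\eps^iZ_i-\eps^{i+2}Z_{i+1}}{1-\eps},
\]
and $g_{3k}$ and $g_\infty$ cross at $x_{3k}=\eps^{3k}(Z_{3k}-\eps b_0)$.

If $t>0$, all $Z_i(t)$ have positive limits. Then $x_1>\dots>x_{3k}$ for small $\eps$, and hence $I_i(t)=[x_i,x_{i-1}]$ for $2\le i\le3k$. This interval has length $\eps^{i-1}(Z_{i-1}(t)+o(1))$.

If $t<0$, then $g_1$ and $g_\infty$ cross at $x_*=\eps(t+o(1))$. For $2\le i\le3k$ and small $\eps$ we have $g_i(x_*,t)=\eps^{i+1}(t+o(1))<g_\infty$. The slope of $g_i$ lies between those of $g_\infty$ and $g_1$, so $I_i(t)$ is empty.

In both cases $I_1(t)$ tends to $[0,\infty)$ and $I_\infty(t)$ tends to $(-\infty,0]$. For $2\le i\le 3k$, comparison of $g_i$ with $g_{i-1}$ and $g_\infty$ shows that $|x|=O(\eps^{i-1})$ on $I_i(t)$, uniformly for bounded $t$. So dominated convergence applies in \eqref{eq:graph}. Put $\sigma(c)=\int_0^{c_1}\varrho_c$. After multiplication by $n$ and by suitable powers of $\eps$, the cone-volumes have the following limits:
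\begin{equation}\label{eq:limits}
\begin{aligned}
s_j:&\quad s_j\,\varrho_c(0)\int_0^\infty t\,w_a(t)\,dt,\\
(p_j,q_j):&\quad s_j\,\varrho_c(0)\,G_a(p_j,q_j),\\
v_j\ (j\ge2):&\quad v_j\,\varrho_c(0)\int_0^\infty\min\{p_{j-1}+t,\,q_{j-1}\}\,w_a(t)\,dt,\\
v_1:&\quad v_1\,\sigma(c)\vol_2(\Pi),\\
b_0:&\quad b_0\vol_2(\Pi)\int_{-\infty}^0\varrho_c .
\end{aligned}
\end{equation}
The first two lines do not involve the preceding block. This decoupling is the purpose of the facet $v_j$.

\emph{One more equation.} The quantities \eqref{eq:base} are linearly dependent, because $T(c)\times\Pi$ is a product. To recover the missing information, apply the divergence theorem to the vector field $(0,0,0,t,z)$ on $P_\eps$. Its divergence is $2$. Its flux through the facet $a_l$ is $n\gamma_{a_l}$, where $\gamma$ is the cone-volume vector of $P_\eps$. Its flux through the facet $F$ labelled $v_1$ is $-\eps^2\int_{\pi F}t$, and the flux through all other facets is $O(\eps^6)$. Since the entries of $\gamma$ add up to $\vol_n(P_\eps)$, we obtain
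\begin{equation}\label{eq:extra}
\eps^{-2}\Bigl(n\sum_{l=1}^r\gamma_{a_l}-2\sum_{i=1}^m\gamma_i\Bigr)\longrightarrow\sigma(c)\int_\Pi t .
\end{equation}
We replace the cone-volume of the facet $c_d$ by the left-hand side of \eqref{eq:extra}. Together with the rescalings above, this is an invertible linear map $\Lambda_\eps$. The resulting limit map $\Phi$ is continuous. Its components are \eqref{eq:base} without the entry $j=d$, the right-hand side of \eqref{eq:extra}, and \eqref{eq:limits}.

\emph{Counting.} Fix $c=c^0$, $a=a^0$ and $s_1=\dots=s_k=1$. For each $j$, independently, let $(p_j,q_j)$ be one of the solutions from Lemma~\ref{lem:polygon}. Determine the $v_j$ and $b_0$ so that their entries in \eqref{eq:limits} equal $1$. This gives $\lfloor(r-7)/2\rfloor^k$ points with the same image under $\Phi$. By Lemma~\ref{lem:stab}, it suffices to show that $\Phi$ is injective near each of them.

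Consider two nearby points with the same image, and mark the parameters of the second by primes. The second group in \eqref{eq:base} shows that $f_\cv^V(a')=\lambda^2f_\cv^V(a)=f_\cv^V(\lambda a)$, where $\lambda^2=|c|^d/|c'|^d$ is close to $1$. As $a^0$ is regular, $a'=\lambda a$.

In particular, $|c|^d\vol_2(\Pi)$ is the same at both points. The first group in \eqref{eq:base} now gives $c_j'/|c'|=c_j/|c|$ for $j<d$. Thus $c'=\kappa c$, where $\kappa^d\lambda^2=1$. Since $\sigma$ is homogeneous of degree $d-1$ and $\int_\Pi t\ne0$, the component \eqref{eq:extra} gives $\kappa^{d-1}\lambda^3=1$. Hence $\kappa=\lambda=1$, that is, $(c',a')=(c,a)$.

Next, \eqref{eq:limits} gives $s_j'=s_j$, and then $G_a(p_j',q_j')=G_a(p_j,q_j)$. The Jacobian of $G_a$ is jointly continuous and is invertible at the chosen solutions for $a=a^0$. So for $a$ near $a^0$, the map $G_a$ is injective on a fixed ball around each of them. Therefore $(p_j',q_j')=(p_j,q_j)$. The last three lines of \eqref{eq:limits} finally yield $v_j'=v_j$ and $b_0'=b_0$.
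\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(2)]
The upper bound follows from Theorem~\ref{old:A}. For large $m$ put
\[
k=\Bigl\lfloor\frac14\Bigl(m-n-\frac m{\log m}\Bigr)\Bigr\rfloor,\qquad r=m-n+1-4k\ge\frac m{\log m}.
\]
Proposition~\ref{prop:super} gives
\[
\log N(n,m)\ge k\log\lfloor(r-7)/2\rfloor\ge\bigl(\tfrac14-o(1)\bigr)\,m\log m.\qedhere
\]
\end{proof}

\end{document}
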